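# Dominance in acyclic CP-nets is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that dominance testing in acyclic CP-nets is PSPACE-complete, settling a question left open by Boutilier, Brafman, Domshlak, Hoos and Poole in 2004. Hardness holds for binary nets of indegree three and bounded pathwidth. It also holds when the dependency graph is a directed path and the domains have constant size. In both cases all preference tables are complete and explicit. The same method shows that planning over chain causal graphs with domains of size five, previously known to be NP-hard, is PSPACE-complete.

## 1. Introduction

A *CP-net* [1] consists of variables with finite domains, a directed dependency graph on them, and a table for each variable. For every assignment to the variable's parents, the table gives a strict linear order on its domain. An *outcome* assigns a value to every variable. An *improving flip* changes one variable to a value that is preferred under the current values of its parents. Outcome β *dominates* outcome α if a nonempty sequence of improving flips leads from α to β.

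Dominance is the basic comparison query for CP-nets, and the standard model has an acyclic dependency graph.

### Previous results

* Boutilier et al. [1] gave polynomial algorithms for binary trees and for binary polytrees of bounded indegree. They proved NP-completeness for binary acyclic nets with polynomially many directed paths between any two variables. The general acyclic case was left between NP-hardness and membership in PSPACE.
* Lukasiewicz and Malizia [9] proved NP-hardness for indegree three. They list as open both membership in NP for binary acyclic nets and the complexity of the non-binary case.
* Goldsmith, Lang, Truszczyński and Wilson [6] proved PSPACE-completeness when the dependency graph may have cycles. Their result for *consistent* nets also allows such cycles.
* Domshlak [2] showed that shortest improving sequences can be exponential in the number of variables when the number of parents is unrestricted.
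* In planning, Jonsson, Jonsson and Lööw [8] proved PSPACE-completeness for acyclic causal graphs. For directed paths, plans can be exponentially long [3], and Giménez and Jonsson [5] proved NP-hardness for domain size five.

Planning is more permissive than a CP-net. A planning instance can forbid both moves between two values, whereas a complete table always allows one of them.

### New results

**Theorem 1.** Dominance is PSPACE-complete for acyclic CP-nets with binary variables, indegree at most 3, and pathwidth bounded by an absolute constant.

**Theorem 2.** Dominance is PSPACE-complete for CP-nets whose graph is a directed path and whose domains have at most 40 values.

**Theorem 3.** Plan existence is PSPACE-complete for planning problems whose causal graph is a directed path and whose domains have at most 5 values.

Theorem 1 also says that reachability in asynchronous Boolean networks is PSPACE-complete for acyclic interaction graphs of indegree three, since this is the same problem.

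All three problems are in PSPACE: guess the steps one at a time and apply Savitch's theorem. We prove hardness under polynomial-time many-one reductions.

### Method

Faber, Truszczyński and Woltran [4] split a preference theory into a *generator* and a *selector*. They characterize when two theories are interchangeable by constructing contexts that isolate prescribed outcomes.

Our contexts resemble theirs, with flipping sequences in place of outcomes. The upstream part of an acyclic net generates sequences, and a downstream context can select those that contain a prescribed word. The main step is to do this for exponentially long words, using small contexts with complete tables. The selector then demands as many changes as the generator can supply, so no change can be wasted.

Matching supply and demand in this way appears in planning in [5], and exponential counters appear in [8].

## 2. Generators and contexts

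An *instance* is an acyclic CP-net together with a start outcome and a target outcome. A *run* is a sequence of improving flips from start to target. In our reductions these outcomes differ, so a run exists exactly when the target dominates the start.

A *context* adds new variables, with tables, start values and target values. The graph must stay acyclic, and no old variable receives a new parent. Two facts follow.

* Deleting the context's flips from a run gives a run of the original instance.
* Inserting flips of new variables never invalidates a flip of an old variable.

A run *extends* to the context if such insertions turn it into a run of the enlarged instance.

A run *shows* a sequence of conditions A₁…A_r if there are times t₁ ≤ … ≤ t_r such that A_i holds at time t_i. A variable X shows the word w₁…w_r if the run shows (X=w₁)…(X=w_r).

A binary variable *prefers F* if its preferred value is the truth value of F. We write [F] for that truth value. After each flip a binary variable has its preferred value, which gives:

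> **(C)** A binary variable that starts at its preferred value flips at most as often as its preferred value changes.

### Ladders

Given disjoint intervals of {0,…,r}, called *lifts*, define an order as follows. Of two numbers in a common lift, the greater is preferred. Of any other two, the smaller is preferred. This is a linear order, obtained from "smaller is better" by reversing each lift. Under it, a variable can increase only within a lift.

Let w = w₁…w_r be a word of values of X with adjacent letters distinct. The *ladder for w* is a child Y of X with domain {0,…,r}, start 0 and target r. When X=a, its lifts are the intervals [i−1,i] with w_i=a.

**Lemma 4.** A run extends to Y if and only if X shows w. If r ≥ 2 and q ≥ 1, it extends to a run in which Y shows (0 r)^q if and only if X shows w^q.

*Proof.* On its way from 0 to r, Y must take every step i−1 → i. The first occurrences of these steps come in order, and step i requires X=w_i. Conversely, Y can climb along each occurrence of w. Between climbs it can jump from r to 0, which is always improving when r ≥ 2. ∎

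Ladders play the role of the isolating contexts of [4]. Call two instances *strongly equivalent* on a common set I of variables if the following holds: for every context whose old parents lie in I, either both enlarged instances have a run or neither does.

**Proposition 5.** Two instances are strongly equivalent on I if and only if their runs show the same words of assignments to I.

*Proof.* Suppose they show the same words. In a run of one enlarged instance, record the assignment to I at each flip of the context. Some run of the other instance shows this word, and the same flips can be inserted into it.

Conversely, suppose only one instance shows some word. Delete adjacent repetitions from it. Its ladder, with the tuple I as parent, separates the instances. For the empty word, the empty context does. ∎

Stacking ladders isolates exponentially long words.

**Corollary 6.** Let w have length 4, with adjacent letters distinct. For every k ≥ 0 there is a path of k+1 five-valued variables below X to which a run extends if and only if X shows w^(2^k).

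*Proof.* Take the ladder for w followed by k ladders for 0404, and apply Lemma 4 repeatedly. ∎

### Clocks

An *M-clock* is an instance with a childless binary *output* variable that starts at 0, flips at most M times in every run, and flips exactly M times in some run.

**Lemma 7.**

(a) There is a binary 2^k-clock with 2k+1 variables, indegree at most 2 and bounded pathwidth.

(b) For every M ≥ 1 there is an M-clock on a directed path, with O(1+log M) variables of at most three values each.

*Proof.* A parentless variable that starts at 0, prefers 1 and has target 1 is a 1-clock. Let Z be the output of an M-clock. We give three extensions with output Z′. All new variables start at 0. Their targets are their values at the end of the run described.

*Binary doubling.* Let D prefer Z, and let Z′ prefer Z⊕D. By (C), D flips at most M times and Z′ at most 2M times. To attain 2M, flip Z′, D, Z′ after each flip of Z.

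*Path doubling.* Let T ∈ {0,1,2} prefer greater values when Z=1 and smaller values when Z=0. Let Z′ prefer [T=1]. The variable T cannot move before the first flip of Z, and moves at most twice after each flip. So Z′ flips at most 2M times. To attain this, after each flip of Z move T to 1, flip Z′, move T to the other end, and flip Z′ again.

*Increment.* Let Z′ prefer ¬Z. It can flip once at the start and once after each flip of Z, and no more. This gives an (M+1)-clock.

Binary doubling gives (a). The other two extensions, applied along the binary expansion of M, give (b). ∎

## 3. Binary nets

### 3.1 A small context that demands many alternations

Let A and B be mutually exclusive conditions on at most two binary variables in total, with A true at the start. A run *has N alternations* if it shows the sequence ABAB… of length N+1.

**Lemma 8.** For k ≥ 0 and r ≥ 1 there is a context to which a run extends if and only if it has r·2^k alternations. The context has 5k+r binary variables, indegree at most 3 and bounded pathwidth.

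*Proof.* We use induction on k.

For k=0, add e₁,…,e_r with start 0 and target 1. Let e₁ prefer B. For i>1, let e_i prefer e_{i−1}∧A if i is even and e_{i−1}∧B if i is odd. The first rises of e₁,…,e_r occur in this order and witness r alternations. Conversely, r alternations allow these rises.

For k>0, put N = r·2^(k−1) and add five variables:

| variable | prefers | start |
|---|---|---|
| u | B | 0 |
| v | u∧A | 1 |
| v′ | u∧A | 0 |
| p | P := ¬u∧v∧¬v′ | 1 |
| q | Q := ¬u∧¬v∧v′ | 0 |

The target of (u,v,v′,p,q) is (0,1,0,1,0) for even N and (0,0,1,0,1) for odd N. Below them, attach the context with parameters k−1 and r for the conditions A′ = p∧¬q and B′ = ¬p∧q.

Suppose a run extends. By induction it has N alternations of A′,B′. In each passage from A′ to B′ the variable q rises, which requires Q. In each passage back p rises, which requires P. Since P holds at the start, there are times 0 = s₀ < s₁ < … < s_N at which P and Q hold alternately.

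Between s_{i−1} and s_i, one of v,v′ rises. At that moment u∧A holds. But u=0 at time s_{i−1}, so u rose earlier in the same interval, at a moment when B held. Each of the N intervals therefore shows BA, and the run has 2N alternations of A,B.

Conversely, suppose a run shows A(BA)^N. For each pair BA, insert the following flips.

* At B, raise u, then lower whichever of v,v′ equals 1.
* At A, raise the other of v,v′, lower u, and then flip p and q.

Each flip is improving because A and B exclude each other. The five variables reach their targets and produce N alternations of A′,B′. By induction the run extends to the rest of the context.

Each group of five variables has parents only in itself and in the preceding pair. The e_i form a path whose other parents lie in the last pair. So the pathwidth is bounded. ∎

Apply Lemma 8 with r=1 to the output of the clock in Lemma 7(a). This already gives a solvable instance with 7k+2 binary variables and indegree three in which every run has at least 2^k flips.

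### 3.2 The source problem

A *walk* of a CNF formula is a sequence of satisfying assignments in which each step changes one variable. The problem CONN asks whether two given solutions s,t of a 3-CNF φ are joined by a walk. It is PSPACE-complete [7].

For the pathwidth bound we use a theorem of van der Zanden [12]: for some constant c, configuration-to-configuration Nondeterministic Constraint Logic is PSPACE-complete on AND/OR constraint graphs of bandwidth at most c. In that problem, each vertex of a cubic graph constrains the orientations of its three edges. The question is whether one legal orientation can be changed into another by single edge reversals that preserve legality.

Taking one Boolean variable per edge gives an instance of CONN. Its *primal graph*, which joins variables that share a clause, has bounded pathwidth: use as bags the edges incident with each window of c+1 consecutive vertices.

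**Lemma 9.** From (φ,s,t) one can compute a CNF ψ with at most three literals per clause, and a solution s* of ψ, such that the following are equivalent.

1. The solutions s and t are joined by a walk of φ.
2. Every variable of ψ changes on some walk of ψ from s*.

The pathwidth of the primal graph grows by at most 3.

*Proof.* Delete tautological clauses. Write each remaining clause as C = ℓ₁∨ℓ₂∨ℓ₃, allowing repeated literals. Add variables a, b, and y_C for each C. The clauses of ψ are:

* a∨¬b;
* ¬a∨b∨(x_i=t_i), for each variable x_i of φ;
* ℓ₁∨ℓ₂∨y_C and ¬y_C∨ℓ₃∨a, for each C.

In s*, set x=s and a=b=0, and give y_C the value of ℓ₃ under s.

Assume 2, and follow a walk up to the first change of a. While a=0, we have b=0 and x satisfies φ. Immediately after the change, a=1 and b=0, which forces x=t. This proves 1.

Assume 1. At each step of the walk, every clause C has a literal that is true both before and after the step. Before taking the step, set y_C=1 if the chosen literal is ℓ₃, and y_C=0 otherwise. This lifts the walk to ψ with a=b=0.

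On reaching t, raise a and then b. Now only the clauses ℓ₁∨ℓ₂∨y_C constrain x and y. Set all y_C to 1. Then every x_i can change freely, and y_C can change once ℓ₁ has been made true. This proves 2.

For the pathwidth, add a and b to every bag, and put each y_C in its own copy of a bag containing the variables of C. ∎

### 3.3 Proof of Theorem 1

Let ψ have n variables and put M=2^n.

*Generator.* For each variable x of ψ, take a separate binary M-clock. Call its output x, and rename its two values so that it starts at s*(x).

*Selector.* For each clause D of ψ, let V_D be its set of variables. Add a variable h_D, with start and target 0, that prefers

$$F_D=[D\text{ is false}]\ \oplus\ \bigoplus_{x\in V_D}\bigl(x\oplus s^*(x)\bigr).$$

Attach the context of Lemma 8 with A=¬h_D, B=h_D, k=n and r=|V_D|.

The net is acyclic and binary, and it has indegree at most 3 and polynomial size. It consists of the variables of ψ and disjoint pieces of bounded pathwidth. Each piece is adjacent only to one variable of ψ or to the variables of one clause. In a path decomposition of the primal graph, insert for each piece a sequence of copies of a bag containing its neighbours, and add the piece's own bags to these copies. This shows that the pathwidth is bounded.

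**Suppose a run exists.** By Lemma 8, h_D flips at least |V_D|·M times. Since F_D is initially 0, (C) shows that F_D changes at least that often. The clocks allow at most |V_D|·M flips of variables in V_D. Hence each of these variables flips exactly M times, and every such flip changes F_D.

Every such flip also changes the parity term of F_D. It must therefore leave [D is false] unchanged, so D remains true throughout.

Thus the clock outputs trace a walk of ψ from s* on which every variable changes. By Lemma 9, s and t are joined.

**Suppose s and t are joined.** Consider the component of s* in the subgraph of the n-cube induced by the solutions of ψ. Take a closed walk from s* that traverses each edge of this component twice. Each variable changes an even number of times. This number is at most 2·2^(n−1)=M, and by Lemma 9 it is positive. Insert back-and-forth steps until each variable changes exactly M times.

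The clocks are disjoint, so their runs can be interleaved to make the outputs follow this walk. Every clause D stays true, so F_D changes at every flip of a variable in V_D. Flip h_D each time. It makes |V_D|·M flips and ends at 0. By Lemma 8, the run extends to all remaining variables. ∎

## 4. A word problem

For Theorems 2 and 3 we need a source problem that can be checked on a stream of bits.

A *pattern* is a concatenation of *atoms* 0, 1 and 0?, where 0? matches either 0 or the empty word. A word *avoids* a set of patterns if none of its factors (contiguous subwords) matches one of them. The problem AVOID asks whether some infinite binary word avoids a given nonempty finite set of patterns. Let L be the largest number of atoms in a pattern.

The reduction below follows the ideas of Orlin's periodic problems [11] and of hardness proofs for simple regular expressions [10].

**Lemma 10.** AVOID is PSPACE-hard. Moreover, its answer is yes whenever some word of length at least 2^L+L avoids the patterns.

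*Proof.* Let (φ,s,t) be an instance of CONN with n variables. A *record* z=(x,c) consists of an assignment x and a counter c modulo 2^(n+1). It has ℓ=2n+1 bits. Let Θ(z,z′) state that:

* x satisfies φ, and x,x′ differ in at most one coordinate;
* c′=c+1;
* x=s if c=0, and x=t if c=2^n.

An infinite sequence of records whose consecutive pairs satisfy Θ contains a walk from s to t. Conversely, a shortest such walk has fewer than 2^n steps. Traversing it back and forth, with pauses, gives an infinite sequence.

The relation Θ has a polynomial-size CNF without auxiliary variables. For the distance condition, forbid each pair of coordinates from both changing. For the counter, require a bit to stay fixed if some lower bit is 0, and to change if all lower bits are 1.

Write the sequence as #z¹#z²#…, using symbols F and T for bits. Let ◇ stand for either bit. Forbid the following factors:

* ◇^(ℓ+1), and #◇^i# for 0 ≤ i < ℓ;
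* for each non-tautological clause of Θ, the word #u#u′ with |u|=|u′|=ℓ that has the falsifying bits at the clause's positions and ◇ elsewhere.

The infinite words avoiding these are exactly the valid sequences, preceded by at most ℓ bits.

Now substitute

$$\#\mapsto 1,\qquad \mathrm F\mapsto 01,\qquad \mathrm T\mapsto 001,\qquad \Diamond\mapsto 0\,0?\,1,$$

put an atom 1 in front of each resulting pattern, and add the pattern 000.

After its first 1, an infinite binary word avoiding 000 is the code of a unique word over {#,F,T}. Each substituted piece ends in its only 1, so matches of the new patterns align with codewords. They correspond exactly to forbidden factors of the decoded word. This proves hardness.

Finally, a word d of length at least 2^L+L has equal factors of length L starting at some positions i<j. Every length-L factor of the infinite word (d_i…d_{j−1})^ω occurs in d. So if d avoids the patterns, this infinite word does too. ∎

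## 5. CP-nets on a path

Fix an instance of AVOID. We first express it as a list of local rules, and then implement each rule by one variable.

### 5.1 Rules

Let Γ={0,1}², ordered lexicographically. A letter (e,d) has *data bit* d and is *safe* if e=1. The two safe letters are thus the greatest. Put Γ_d={(0,d),(1,d)}.

A *rule* has an output alphabet. For each output letter τ it specifies a set S_τ ⊆ Γ of at most two letters, and whether τ is *guarded*. A word τ₀…τ_{r−1} *follows* from σ₀…σ_r if, for every j<r:

* σ_j ∈ S_{τ_j}, and
* σ_{j+1} is safe whenever τ_j is guarded.

We use the following rules with output alphabet Γ.

| rule | S_(0,d) | S_(1,d) | guarded letter |
|---|---|---|---|
| reset | Γ_d | ∅ | none |
| atom a ∈ {0,1} | Γ_d | Γ_d | (1,a) |
| atom 0? | Γ_d | {(1,d)} | (1,0) |
| test | {(1,d)} | ∅ | none |

The *final rule* has a single unguarded output letter ∗, and S_∗ consists of the two safe letters.

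Form a list R₁,…,R_m as follows. Begin with reset. For each pattern, list its atoms from right to left, followed by test. Replace the last test by the final rule.

A *derivation* is a sequence of words w⁰,…,w^m in which w^i follows from w^(i−1) under R_i. Its *width* is |w^m|.

**Lemma 11.** If the answer to AVOID is yes, derivations of every positive width exist. If a derivation of width at least 2^L+L exists, the answer is yes.

*Proof.* All rules before the final one preserve data bits. Let d be the data word of w⁰. Consider the stage at which the atoms of a suffix π of the current pattern have been processed. We claim that if letter j is safe, then no match of π starts at position j of d.

Just after reset or test, π is empty and no letter is safe. The induction step follows from the table and two facts.

* A match of aπ starts at j exactly when d_j=a and a match of π starts at j+1.
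* A match of 0?π starts at j exactly when a match of π starts at j, or d_j=0 and a match of π starts at j+1.

Each test, and the final rule, requires safe input letters at all positions below |w^m|. So the first |w^m| bits of d avoid the patterns, and Lemma 10 gives the second assertion.

For the first assertion, take the data from an infinite avoiding word. At each stage, make letter j safe exactly when no match of π starts at j in that word. The same two facts show that all rules are obeyed. ∎

### 5.2 The net

Let K be the least power of two with K ≥ 2^L+L+m, and put M=K+m−1. The net is the path

$$M\text{-clock with output }Z\ \to\ X_0\to X_1\to\dots\to X_m\ \to\ \text{selector}.$$

A value of X_i is a triple (c,τ,h). It consists of a *phase* c ∈ {0,1}, a *letter* τ, and a *height* h ∈ {0,…,4}. The letter comes from the output alphabet of R_i, or from Γ if i=0. There are at most 2·4·5=40 values. The phase of Z is its value.

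For each value of the parent, order the values of X_i lexicographically.

1. Values in the parent's phase are preferred to values in the other phase.
2. Within a phase, greater letters are preferred.
3. For fixed (c,τ), heights are ordered as in Section 2, with at most one lift.

For X₀ the lift is always [0,4]. For i ≥ 1, enumerate S_τ in increasing order as ρ₁,ρ₂, or as a shorter list if |S_τ|<2. The lift for (c,τ) is given by this table.

| type | value of the parent | lift |
|---|---|---|
| I | (c,ρ_z,0) | [0,z] |
| II | (c,ρ_z,4) | [z,3] if τ is guarded, otherwise [z,4] |
| III | phase 1−c and a safe letter | [3,4] |

In all other cases there is no lift. The cases are disjoint, so every value of the parent determines a strict linear order.

The start value of X_i is (0, least letter, 0). Its target is ((M−i) mod 2, greatest letter, 4).

The selector is the context of Corollary 6 that requires X_m to show W^(K/2), where

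$$W=(0,*,0)\,(0,*,4)\,(1,*,0)\,(1,*,4).$$

The clock and the selector have O(log K) variables, so the construction takes polynomial time.

The phase changes of a variable divide a run into time intervals, its *blocks*, numbered from 0. Block j has phase j mod 2. By item 2, **the letter never decreases within a block**. A block *certifies* τ if, during it, the variable takes the value (c,τ,0) and later the value (c,τ,4).

### 5.3 A yes-instance gives a run

Take a derivation of width K. Then |w^i|=M−i+1. We build a run in which X_i has M−i+1 blocks, and its block j certifies letter j of w^i.

Start with a clock run in which Z flips M times. During block j of Z, with c = j mod 2, move X₀ to (c,w⁰_j,0) and then to (c,w⁰_j,4).

For i ≥ 1, write w^(i−1)=σ₀σ₁… and w^i=τ₀τ₁…. In each block of the parent, fix two times witnessing its certificate. For j=0,…,M−i, put c = j mod 2, let z be the index of σ_j in S_{τ_j}, and insert the following flips of X_i at those times.

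1. When the parent is at (c,σ_j,0), move to (c,τ_j,0). Then climb to height z by a type I lift.
2. When the parent is at (c,σ_j,4), climb to the top of the type II lift.
3. If τ_j is guarded, wait until the parent is at (1−c,σ_{j+1},0). Its letter is safe, so climb to height 4 by a type III lift. Do this before the flips for j+1.

At the end, move each X_i to its target.

For j>0, the move to (c,τ_j,0) is improving because it enters the parent's phase. The first move for j=0 and the final move to the target are either unnecessary or increase the letter. The same holds for X₀.

Thus X_m has K blocks, each certifying ∗. It shows W^(K/2), and the run extends to the selector.

### 5.4 A run gives a yes-instance

Fix a run.

**Step 1: the blocks are aligned.** A variable X_i can change phase only into the current phase of its parent. Suppose its j-th change occurs in block b_j of the parent. Then b_j ≡ j (mod 2), and hence 1 ≤ b₁ < b₂ < …. In particular, X_i changes phase at most as often as its parent.

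Let n_i be the number of phase changes of X_i. We have n₀ ≤ M. The target phases of X_{i−1} and X_i differ, so n_i ≤ n_{i−1}−1. The selector forces n_m ≥ K−1=M−m. Therefore n_i=M−i for all i.

For i ≥ 1, the last index b_{n_i} is at most n_i+1 and has the parity of n_i. So it equals n_i, and b_j=j for every j. Consequently, **block j of X_i lies within blocks j and j+1 of X_{i−1}**.

Also, X_m has exactly K blocks and shows W^(K/2). Hence each of its blocks certifies ∗.

**Step 2: certificates propagate upstream.** Let i ≥ 1, and suppose blocks 0,…,K−1 of X_i certify τ₀,…,τ_{K−1}. We claim that blocks 0,…,K−1 of X_{i−1} certify letters σ₀,…,σ_{K−1} from which τ₀…τ_{K−2} follows under R_i.

Fix j and put c = j mod 2. Between the values (c,τ_j,0) and (c,τ_j,4), the letter of X_i is constant, since it cannot decrease. Its height can therefore increase only within the lifts for (c,τ_j).

Type I lifts reach height at most 2, and type III lifts begin at height 3. So some ascent uses a type II lift. Let the first such ascent use index z. It starts at height at least z ≥ 1, and all earlier ascents have type I. One of them must therefore have used an index z′ ≥ z.

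Thus, during block j of X_i, the parent takes the value (c,ρ_{z′},0) and later the value (c,ρ_z,4). By Step 1, both times lie in block j of the parent. Its letter cannot decrease there, so z′ ≤ z. Hence z′=z, and the parent's block j certifies σ_j := ρ_z ∈ S_{τ_j}. Note that the parent holds this letter during block j of X_i.

Now suppose τ_j is guarded and j<K−1. Height 4 can then be reached only by a type III lift. So, during block j of X_i, the parent has phase 1−c and a safe letter. By Step 1 this happens in the parent's block j+1. The parent holds σ_{j+1} later in that same block, namely during block j+1 of X_i. Letters do not decrease, so σ_{j+1} is safe. This proves the claim.

**Step 3: extracting a derivation.** Start from ∗^K and apply Step 2 for i=m,…,1. This gives a word of length K for each X_i. Truncate the word for X_i to its first K−i letters. The result is a derivation of width K−m ≥ 2^L+L. By Lemma 11, the answer to AVOID is yes.

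This completes the proof of Theorem 2. ∎

## 6. Planning on a path with five values

In a planning problem on a path, each operator changes one variable from a specified value to another, conditional on the value of its predecessor. The goal specifies the values of some variables [5]. CP-net instances on paths are a special case, so Lemma 7(b) and Corollary 6 remain available. They use at most five values per variable.

**Proof of Theorem 3.** Given an instance of AVOID, let K be the least power of two greater than 2^L+L. The path consists of:

1. a 2K-clock with output Z;
2. a sequence of *processors*, described below;
3. a binary variable Z′, with start and goal 0, that prefers the phase of the last processor;
4. the context of Corollary 6 requiring Z′ to show (1010)^(K/2).

A processor has two *flag values* f₀,f₁, of phase 0, and three *data values* 0,1,⋆, of phase 1. It starts at f₀ and has no goal.

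The first processor may move from f₀ to 0 or 1 when Z=1, and back to f₀ when Z=0. Every later processor is specified by partial functions g and h.

* From f_{s′}, it may move to the data value g(s′,d) when its parent has data value d.
* From the data value d′, it may move to f_{h(d′,s)} when its parent has value f_s.

Every move of a processor or of Z′ changes its phase to that of its parent. So each of them moves at most as often as its parent. In a plan, Z moves at most 2K times and Z′ at least 2K times. Hence all of them move exactly 2K times, and the j-th move of each occurs in block j of its parent.

Each processor therefore passes through a sequence s₀d₁s₁…d_Ks_K of flags and data, with s₀=0. The sequence of the next processor is determined by

$$d'_j=g(s'_{j-1},d_j),\qquad s'_j=h(d'_j,s_j).$$

Conversely, any choice of d₁,…,d_K by the first processor gives a plan, provided all these function values are defined.

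For each pattern, use one reset processor, then three processors for each atom from left to right, then one test processor. In the table, a is the bit of the atom, with a=0 for 0?.

| processor | g(s′,d) | h(d′,s) |
|---|---|---|
| reset | d | 1 |
| atom, first | ⋆ if s′=1 and d=a, otherwise d | s |
| atom, second | d | [d′=⋆] for atom a; s∨[d′=⋆] for 0? |
| atom, third | a if d=⋆, otherwise d | s |
| test | d | 0 if s=0, otherwise undefined |

Together, the three processors of an atom leave the data unchanged. For j ≥ 1, atom a replaces s_j by s_{j−1}∧[d_j=a], and atom 0? replaces it by s_j∨(s_{j−1}∧[d_j=0]).

By induction, after the reset and a prefix π of the pattern, the following holds for every j ≥ 1: s_j=1 exactly when some suffix of d₂…d_j matches π. So all tests are defined exactly when d₂…d_K avoids the patterns.

Since K−1 ≥ 2^L+L, Lemma 10 shows that a plan exists if and only if the answer to AVOID is yes. ∎

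## 7. Remaining cases

Theorems 1 and 2 determine the complexity of acyclic dominance for both binary and multi-valued CP-nets. In particular, neither problem is in NP unless NP = PSPACE.

We do not claim that the constants are optimal. The proofs leave open binary nets of indegree two, CP-nets on paths with domain bounds from 3 to 39, and planning on paths with domain bounds 3 and 4.
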